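\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth 20mm \advance\oddsidemargin -10mm
\advance\textheight 20mm \advance\topmargin -15mm
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator*{\res}{res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\const}{\mathrm{const}}

\title{On hierarchies of symmetries for non-abelian Painlev\'e~type~systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every polynomial autonomous system of $\PP_2-\PP_6$ type in the Bobrova--Sokolov classification belongs to an infinite hierarchy of commuting polynomial flows with a common Lax operator. Conversely, for generic parameters, a single higher symmetry of any degree forces a system to be in their list. No first integrals are assumed.
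\end{abstract}

\section{Introduction}

A Painlev\'e equation has many non-commutative versions, and few of them are integrable. If the independent variable $z$ in Okamoto's Hamiltonian \cite{Ok} for one of the equations $\PP_2-\PP_6$ is treated as a parameter, one obtains an autonomous system
\begin{equation}\label{H}
\dot u=H_v,\quad \dot v=-H_u,\qquad H=a(u)v^2+b(u)v+eu .
\end{equation}
Here $a=\sum a_iu^i$ has degree $d\le 3$ and $b=b_2u^2+b_1u+b_0$. For $\PP_6,\PP_5,\PP_3',\PP_4,\PP_2$ we have, respectively,
\[
a=u(u-1)(u-z),\qquad u(u-1)^2,\qquad u^2,\qquad u,\qquad \tfrac12 .
\]
The constants $b_i,e$ are arbitrary, except that $b_2=-1$ for $\PP_4$ and $\PP_2$. Multiplying the vector field \eqref{H} by $H^k$ gives a trivial hierarchy of symmetries.

Hamiltonian matrix Painlev\'e systems were given by Kawakami \cite{Ka}; see also \cite{BS3}. Further systems were found by the Painlev\'e--Kovalevskaya test \cite{AS,BS1} and by requiring a non-abelian Okamoto integral \cite{BS2}. The fullest classification is due to Bobrova and Sokolov \cite{BS4}. Following Sokolov and Wolf \cite{SW}, they call a non-abelian version of \eqref{H} integrable if the \emph{whole} trivial hierarchy, with its integrals and Lax pairs, has a non-abelian version \cite[Assumption 1]{BS4}. Their list contains 35 systems of $\PP_6$ type. It is derived from a finite part of this requirement: the integrals $H$, $H^2$ and the symmetry with $k=1$, taken of the lowest possible degree.

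This leaves two questions. The first is whether the listed systems are integrable in this sense. Hierarchies or isospectral Lax pairs are known for several Hamiltonian systems \cite{MS,SW,GR}, including $\PP_1$ \cite{BM}. For the non-Hamiltonian systems we know of no proof that infinitely many symmetries exist. For the homogeneous $\PP_4$ systems their existence is part of a conjecture in \cite{SW}. The second question is whether the test misses systems whose symmetries start at a larger $k$, have a larger degree, or come without integrals.

We answer the first question for all parameters and the second for generic ones. Thus, in this class, one higher symmetry implies infinitely many. For evolution equations, results of this kind go back to Sanders and Wang \cite{SaW} and Olver and Wang \cite{OW}.

Section \ref{s2} contains the list and the two theorems. In Section \ref{s3} we construct the hierarchies explicitly. In Section \ref{s4} we classify the systems with one symmetry by restricting them to triangular matrices of sizes $2$ and $3$.

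\section{Autonomous systems of Painlev\'e type}\label{s2}

Let $\A=\C\langle u,v\rangle$ and $c=[u,v]$. A non-abelian system is a derivation of $\A$. A bar denotes the commutative reduction. For $K(s,t)=\sum K_{ij}s^it^j$ we put $K\circ v=\sum K_{ij}u^ivu^j$.

We say that $X$ is \emph{of Painlev\'e type} if
\begin{itemize}
\item $\bar X$ is the vector field \eqref{H};
\item $Xu=K\circ v+b(u)$ with $\deg K\le d$;
\item $Xv$ is a combination of $1,v,uv,vu$ and of words with two letters $v$ and fewer than $d$ letters $u$.
\end{itemize}
This class contains the general ansatz of \cite{BS4} for each of the five types. A \emph{higher symmetry} of $X$ is a derivation $X^*$ of $\A$, of any degree, such that $[X,X^*]=0$ and $\bar X^*=f(H)\bar X$ for a non-constant polynomial $f$.

Let $D$ be the system with the Hamiltonian
\begin{equation}\label{I0}
\tr\bigl(a_3u^2vuv+a_2uvuv+a_1uv^2+a_0v^2+b(u)v+eu\bigr).
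\end{equation}
Its polynomial $K$ is $K_0=a_3st(s+t)+2a_2st+a_1(s+t)+2a_0$. Put $D_qF=DF+[F,q]$. If
\begin{equation}\label{q}
q=Q\circ v+\epsilon u ,
\end{equation}
then $D_q$ has $K=K_0+(s-t)Q$. Such a system is therefore determined by $K$ and $\bar q$. We ignore additive constants in $q$ and $\bar q$.

Write $a=\ell_1\ell_2\ell_3$ with $\deg\ell_i\le1$, choose $\sigma$ with $\sigma^2=b_2^2-4a_3e$, and set
\[
\zeta_i=\frac{\ell_i'\,a}{\ell_i}\,v+\frac{b_2}2\,u\quad(i=1,2,3),\qquad \zeta_4=\frac\sigma2\,u .
\]
By \emph{the list} we mean the following systems $D_q$, for all orderings of the $\ell_i$, both signs of $\sigma$ and all $\gamma_0\in\C$, together with their transposes. Transposition replaces $K(s,t)$, $\bar q$ with $K(t,s)$, $-\bar q$.
\[
\begin{array}{c|l|l|c}
\text{Case}&K&\bar q&\text{number for }\PP_6\\ \hline
0&K_0+\gamma_0(s-t)^2&0&1\\
1&\ell_1(s)\bigl(\ell_2(s)\ell_3(t)+\ell_2(t)\ell_3(s)\bigr)&\zeta_1-\zeta_4&6\\
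2&2a(s)+(t-s)a'(s)&-2\zeta_4&2\\
3&2a(s)&\zeta_1+\zeta_2+\zeta_3-\zeta_4&2\\
4&2\ell_1(s)\ell_2(s)\ell_3(t)&\zeta_1+\zeta_2-\zeta_3-\zeta_4&6\\
5&\ell_1(s)\ell_2(s)\bigl(\ell_3(s)+\ell_3(t)\bigr)&\zeta_1+\zeta_2&6\\
6&\ell_1(t)\ell_2(s)\bigl(\ell_3(s)+\ell_3(t)\bigr)&\zeta_2-\zeta_1&6\\
7&2a(s)+(t-s)(a'-2\ell_1'\ell_2\ell_3)(s)&2\zeta_1&6
\end{array}
\]
In the last column $\sigma$ and $\gamma_0$ are regarded as parameters. This is the list of \cite{BS4} in a uniform notation. For $\PP_6$, Case 0 is Hamiltonian and Cases 1, 5, 6 are the systems of \cite{BS2}. Cases 2, 7, 3, 4 are, in this order, the systems numbered $1$, $2$--$4$, $5$, $6$--$8$ in \cite[Appendix A.1]{BS4}.

\begin{theorem}\label{T1}
For all values of the parameters, every system $X$ in the list is the first member $X_0$ of a sequence of commuting derivations $X_k$ of $\A$ with $\bar X_k=H^k\bar X$. They have $2\times2$ Lax representations
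\[
X_kL(\lambda)=[\mathbf M_k(\lambda),L(\lambda)],\qquad \bar{\mathbf M}_k=H^k\bar{\mathbf M}_0 .
\]
The traces of the powers of $L$ give common first integrals $\tr S_n$ with $S_n\in\A$ and $\bar S_n=H^n$.
\end{theorem}

In Cases 0--3 the coefficients of the Lax matrices lie in $\A$. In Cases 4--7 they may also contain one of the elements $\ell_i(u)^{-1}$. Theorem \ref{T1} covers, in particular, the five homogeneous systems of \cite[Theorem 3]{SW}.

For a simple root $x_i$ of $a$ put $\theta_i=b(x_i)/a'(x_i)$. We call the parameters \emph{generic} if
\begin{itemize}
\item[(G1)] $\sigma\ne0$, all polynomials $H-h$, $h\in\C$, are irreducible, and $z\neq0,1$ for $\PP_6$;
\item[(G2)] for $d=3$ the numbers $\theta_i^2$ and $\sigma^2$ are distinct, and for $d=2$ we have $b_1b_2\ne2e$.
\end{itemize}
For coprime $a,b$ the polynomial $H-h$ is reducible only if $b^2-4a(eu-h)$ is a square. When $\sigma\neq0$, this excludes finitely many values of $e$. So the conditions hold outside a proper algebraic subset.

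\begin{theorem}\label{T2}
For generic parameters, a system of Painlev\'e type has a higher symmetry iff it belongs to the list.
\end{theorem}

\section{Non-abelianization of the whole hierarchy}\label{s3}

In Subsections \ref{s31} and \ref{s32} the Hamiltonian is any polynomial \eqref{H} with $a\ne0$. The list is invariant under shifts of $u$, so we assume there that $a_0\ne0$.

\subsection{The Hamiltonian system}\label{s31}

Put $\nu=(\sigma-b_2)/2$, so that $\nu^2+b_2\nu+a_3e=0$. Define
\begin{gather*}
\hat a=\frac{a(u)-a(\lambda)}{u-\lambda},\qquad \hat b=\frac{b(u)-b(\lambda)}{u-\lambda},\\
R=v\hat av+v\hat b+e-\nu c,\qquad W=\hat av+\hat b+\nu(u+\lambda),\\
\Lambda=\begin{pmatrix}-a(\lambda)v-b(\lambda)&u-\lambda\\ a(\lambda)R&a(\lambda)v\end{pmatrix},\qquad
L=\begin{pmatrix}1&0\\W&1\end{pmatrix}\Lambda\begin{pmatrix}1&0\\-W&1\end{pmatrix}.
\end{gather*}
Multiplying out, we get
\begin{align*}
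L_{11}&=\nu(\lambda^2-u^2)-a(u)v-b(u),& L_{12}&=u-\lambda,\\
L_{21}&=WL_{11}+a(\lambda)\bigl(e-\nu(u+\lambda)v\bigr),& L_{22}&=-L_{11}-b(\lambda)-\hat ac .
\end{align*}
In $L_{21}$ the terms with $\lambda^4$ cancel, and the coefficient of $\lambda^3$ is $\nu^2+b_2\nu+a_3e=0$. Hence
\[
L=\lambda^2L_2+\lambda L_1+L_0,\qquad
L_2=\begin{pmatrix}\nu&0\\ r&\nu-\sigma-a_3c\end{pmatrix},\qquad
L_1=\begin{pmatrix}0&-1\\ *&*\end{pmatrix}
\]
for some $r\in\A$. In the scalar case $\det(L-a(\lambda)y)=a(\lambda)\bigl(H(\lambda,y)-H(u,v)\bigr)$.

Set
\[
Y=L_0/a_0,\qquad \mathcal H=a_0Y^2+b_0Y,\qquad P_k=L_0\mathcal H^k,\qquad p_k=(P_k)_{12}.
\]
By the Cayley--Hamilton theorem, $\bar{\mathcal H}=H\,\mathbf I$. Since $P_k$ is a polynomial in $Y$, there is a trace $I_k$ of a polynomial in $Y$ with $dI_k=\tr(P_k\,dY)$. Let $D_k$ be the system with the Hamiltonian $I_k$. Computing with $\Lambda$, we find
\[
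I_0=\tr\bigl(a_0v^2+b_0v+uR(0)\bigr)+\const,
\]
which is \eqref{I0}. Thus $D_0=D$ and $\bar D_k=H^k\bar D$.

\begin{proposition}\label{Lax}
The derivations $D_k$ commute, and
\[
D_kL=[M_k,L],\qquad D_kM_l-D_lM_k=[M_k,M_l],
\]
where
\[
M_k=\frac{P_k}\lambda+G_k,\qquad G_k=-\begin{pmatrix}p_k(\sigma+a_3c)&0\\p_kr&0\end{pmatrix}.
\]
\end{proposition}

\begin{proof}
We use the moment map description of isospectral flows \cite{AHP}. By continuity we may assume that $a$ has three distinct roots $x_i$ and that $u,v$ are matrices with $a(u)$ invertible. Then $L/a(\lambda)=\sum A_i/(\lambda-x_i)$, where
\begin{gather*}
A_i=\xi_i\eta_i,\qquad \xi_i=\binom1{W_i},\qquad \eta_i=(-\theta_i-r_iW_i,\ r_i),\\
r_i=(u-x_i)/a'(x_i),\qquad W_i=W(x_i).
\end{gather*}
Consider the space of arbitrary matrices $r_i,W_i$, with $r_i$ invertible, and the form
\[
\varpi=\sum\tr d\eta_i\wedge d\xi_i=\sum\tr dr_i\wedge dW_i .
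\]
The first rows of $L_2,L_1,L_0$ are coordinates on this space. The pairs $(u,v)$ parametrize the submanifold $\mathcal M$ on which the first rows of $L_2$ and $L_1$ are $(\nu,0)$ and $(0,-1)$. Since $\sum W_i/a'(x_i)=v$, the restriction of $\varpi$ to $\mathcal M$ is $\tr du\wedge dv$.

At the points of $\mathcal M$ define a vector field $V$ by
\begin{equation}\label{xi}
V\xi_i=M_k(x_i)\xi_i-\xi_in_i,\quad V\eta_i=-\eta_iM_k(x_i)+n_i\eta_i,\quad n_i=(1,0)M_k(x_i)\xi_i .
\end{equation}
Then $VA_i=[M_k(x_i),A_i]$. As $[P_k,L_0]=0$, it follows that
\[
VL=[M_k,L]=[P_k,L_1+\lambda L_2]+[G_k,L].
\]
The first row of $VL_2$ is zero. The first row of $VL_1$ equals
\[
\bigl(p_kr+(G_k)_{21},\ -p_k(\sigma+a_3c)-(G_k)_{11}\bigr)=0 .
\]
So $V$ is tangent to $\mathcal M$. Since $\eta_i\xi_i$ is constant,
\[
\iota_V\varpi=-\sum\tr\bigl(M_k(x_i)\,dA_i\bigr)=\tr(P_k\,dY)-a_3^{-1}\tr(G_k\,dL_2).
\]
The last term vanishes on $\mathcal M$, whence $V=D_k$. The Lax equation gives $D_kI_l=0$, so the flows commute.

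It follows that $\mathcal R=D_kM_l-D_lM_k-[M_k,M_l]$ commutes with $L$. Regard $P_k$ as a polynomial in $L_0$, and let $y_1,y_2$ be the left and right multiplications by $L_0$. From $D_kL_0=[G_k,L_0]+[P_k,L_1]$ we get
\[
D_kP_l-[G_k,P_l]=\frac{(P_l(y_1)-P_l(y_2))(P_k(y_1)-P_k(y_2))}{y_1-y_2}\,L_1 .
\]
This is symmetric in $k,l$. Hence $\mathcal R$ is independent of $\lambda$ and has zero second column. The second column of $[\mathcal R,L]=0$ now gives $\mathcal R=0$.
\end{proof}

Call a sequence $q_k\in\A$ \emph{flat} if $D_kq_l-D_lq_k=[q_k,q_l]$. For a flat sequence the derivations
\[
X_k=D_k+[\,\cdot\,,q_k]
\]
commute. They have the Lax pairs $L$, $\mathbf M_k=M_k-q_k\mathbf I$ and the integrals $\tr S_n=\frac12\tr\mathcal H^n$. To prove Theorem \ref{T1} for $D_q$, it therefore suffices to find a flat sequence with $q_0=q$ and $\bar q_k=H^k\bar q_0$. Hamiltonian derivations annihilate $c$, so in Case 0 we take $q_0=\gamma_0c$ and $q_k=0$ for $k>0$.

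\subsection{Cases 1--3}\label{s32}

The equality $\bar q_k=H^k\bar q_0$ will be evident from the formulas.

\medskip\noindent\textbf{Case 2.} The zero-curvature equation at $\lambda=\infty$ shows that
\[
q_k=-p_k(\sigma+a_3c)
\]
is flat. Since $p_0=u$, we get $\bar q_0=-\sigma u$ and
\begin{equation}\label{KB}
K=K_0-a_3s(s-t)^2=2a(s)+(t-s)a'(s).
\end{equation}

\noindent\textbf{Case 1.} If $\ell_1$ is constant, then $\zeta_1=\pm\zeta_4$, and the system belongs to Case 0 or 2. Otherwise let $x_1$ be the root of $\ell_1$ and put
\[
q_k=(1,0)M_k(x_1)\xi_1 .
\]
By \eqref{xi} we have $D_k\xi_1=M_k(x_1)\xi_1-\xi_1q_k$, and by continuity this holds for every $a$. The identity $[D_k,D_l]\xi_1=0$ and the zero-curvature equation imply that $q_k$ is flat. Using
\[
L_{11}(0)=-b(x_1)-(u-x_1)W_1-\nu x_1^2,
\]
we find $q_0=W_1-u(\sigma+a_3c)+\const$. Thus $\bar q_0=\zeta_1-\zeta_4$, and $K$ is the sum of \eqref{KB} and $(s-t)a(s)/(s-x_1)$. This is Case 1.

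\medskip\noindent\textbf{Case 3.} Here we use a right ideal that is invariant under all $D_k$. Set $\lambda=0$ and $p=p_k$. Let $\Pi$ be the matrix $\mathcal H^k$ computed with $\Lambda$ in place of $L$. From $dI_k=a_0^{-1}\tr(\Lambda\Pi\,d\Lambda)$ we obtain
\[
D_kv=-R\,\Pi_{11}-v\Pi_{21}-a_3(uvpv+vpvu)-a_2vpv-b_2pv+\nu[v,p].
\]
Factor $a_3w^2+b_2w+e=(\alpha_1w+\beta_1)(\alpha_2w+\beta_2)$, ordering the factors so that $\nu=-\alpha_2\beta_1$. For $\hat c=\alpha_2c+\beta_2$ we have $e-\nu c=\beta_1\hat c$ and $a_3c+b_2+\nu=\alpha_1\hat c$. Hence
\begin{gather}
D_kv=-vq_k-\hat c\,(\beta_1\Pi_{11}+\alpha_1pv),\notag\\
q_k=(\hat av+\hat b)\Pi_{11}+\Pi_{21}+a_3(upv+pvu)+a_2pv-\nu p .\label{q3}
\end{gather}
Since $D_k\hat c=0$, the identity $[D_k,D_l]v=0$ gives
\[
v\bigl(D_kq_l-D_lq_k-[q_k,q_l]\bigr)\in\hat c\A .
\]
If $\alpha_2\ne0$, the leading part of a non-zero element of $\hat c\A$ contains a word beginning with $u$. So $v\A\cap\hat c\A=0$ and $q_k$ is flat. For $\alpha_2=0$ flatness follows by continuity. Finally,
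\[
q_0=a_3(2u^2v+uvu)+2a_2uv+a_1v+(b_2-\nu)u+b_1,
\]
which is Case 3.

\begin{remark}
For $H=\frac12v^2-u^2v$ and $\nu=1$, formula \eqref{q3} gives $q_0=-2u$ and $q_1=u^3v+u^2vu-\frac12(uv^2+v^2u)$. Then $X_1u=u^4v-u^2v^2-\frac12vu^2v+\frac12v^3$. This agrees with the $\PP_2$ symmetry found in {\rm\cite{BS4}} for $\beta=-2$.
\end{remark}

\subsection{Cases 4--7}

We reduce these cases to the previous ones by Laurent substitutions. They combine the conjugation used in \cite{SW} with canonical transformations of B\"acklund type (cf.\ \cite{BGS}). The next lemma shows that no denominators survive in the flows or in the integrals.

\begin{lemma}\label{poly}
Let $a(x)=0$, $b(x)\ne0$ and $\A'=\A[(u-x)^{-1}]$, and let $X$ be of Painlev\'e type. Every derivation of $\A'$ that commutes with $X$ preserves $\A$. Every first integral $\tr S$ with $S\in\A'$ is the trace of an element of $\A$.
\end{lemma}

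\begin{proof}
Take matrices of any size. The hypersurface $\det(u-x)=0$ is irreducible. The field $X$ is generically transversal to it, as one sees on diagonal matrices. In coordinates that straighten $X$, an invariant function or vector field is constant along the trajectories. So it has no pole on this hypersurface.

The part of degree $j$ in $v$ of an element of $\A'$ is encoded by a Laurent polynomial in commuting variables $u_0-x,\dots,u_j-x$, one for each gap around the letters $v$. This polynomial is the $(0,j)$ entry of the element for $u=\mathrm{diag}(u_0,\dots,u_j)$ and $v=\sum E_{i-1,i}$. Hence it contains no negative powers. For traces we symmetrize the polynomial cyclically and take a cyclic shift for $v$.
\end{proof}

Allow $Q$ and the $v$-free term of \eqref{q} to be rational. The system is still determined by $K$ and $\bar q$. Put $\mu=2av+b$ and $g=\ell(u)^j$, where $\deg\ell\le1$ and $j=0,1$. The elements $u$ and $\hat v=gvg^{-1}$ satisfy a system of the same form, with $q$ replaced by $q-D(g)g^{-1}$. Thus
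\begin{equation}\label{conj}
K\mapsto K\,\ell(t)^j/\ell(s)^j,\qquad \bar q\mapsto\bar q-j\ell'\mu/\ell .
\end{equation}

\noindent\textbf{Case 4.} If $\ell_3$ is proportional to $\ell_1$ or $\ell_2$, the system belongs to Case 1. Otherwise $b=\theta\ell_1\ell_2+\ell_3\ell_4$, where $\theta\in\C$ and $\deg\ell_4\le1$. Apply \eqref{conj} with $g=\ell_3$, and then the canonical substitution $\tilde v=\hat v+\theta/\ell_3(u)$. The latter takes \eqref{I0}, up to a constant, to a Hamiltonian of the same form with
\[
\tilde a=a,\qquad \tilde b=b-2\theta\ell_1\ell_2,\qquad \tilde e=e-\theta\ell_4',\qquad\tilde\sigma=\sigma .
\]
Modulo constants, $\tilde\zeta_i=\zeta_i$ for $i\ne3$, and $\zeta_3-\ell_3'\mu/\ell_3=-\tilde\zeta_3$. Therefore Case 3 goes to Case 4. The map of parameters is an involution, so every system of Case 4 under consideration arises in this way.

\medskip\noindent\textbf{Cases 5--7.} If $\ell_1$ is constant, these systems belong to Cases 1 and 2. Otherwise we normalize $\ell_1=u$. If $a_3=b_2=0$, then $a=u^2$ and $\epsilon=0$. Moreover, $K$ is one of $2st$, $s(s+t)$, $t(s+t)$, $2s^2$, so the system belongs to Case 0, 1 or 3.

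In the remaining situation choose $\rho$ with $a_3\rho^2+b_2\rho+e=0$. Apply \eqref{conj} with $g=1$ in Case 6 and $g=u$ in Cases 5 and 7. Then make the canonical substitution
\[
\tilde u=u^{-1},\qquad \tilde v=\rho u-u\hat vu .
\]
It replaces $K$ with $s^2t^2K(1/s,1/t)$. Up to a constant, it takes \eqref{I0} to a Hamiltonian of the same form with
\begin{gather*}
\tilde\ell_1=\tilde u,\qquad\tilde\ell_i=\tilde u\,\ell_i(1/\tilde u)\quad(i=2,3),\\
\tilde b=-2\rho\,\tilde\ell_2\tilde\ell_3-\tilde u^2b(1/\tilde u),\qquad \tilde e=a_1\rho^2+b_0\rho,\qquad\tilde\sigma=b_0 .
\end{gather*}
Modulo constants, $\zeta_1=\mu/(2u)-\tilde\zeta_4$ and $\zeta_2=\mu/(2u)+\tilde\zeta_2$. So Cases 5 and 6 go to
\[
K=\tilde\ell_2(s)\bigl(s\tilde\ell_3(t)+t\tilde\ell_3(s)\bigr),\qquad \bar q=\tilde\zeta_2\mp\tilde\zeta_4,
\]
which is Case 1. Case 7 goes to $K=2\tilde a(s)+(t-s)\tilde a'(s)$, $\bar q=-2\tilde\zeta_4$, which is Case 2.

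\medskip
We now transfer the hierarchies of Subsection \ref{s32} through these substitutions. By Lemma \ref{poly}, the flows and integrals are polynomial for all but one value of $b_0$. They depend polynomially on $b_0$, so there is no exception. The substitutions change $H$ by a constant, and linear combinations restore the normalizations of Theorem \ref{T1}. Finally, transposition preserves all the assertions. Theorem \ref{T1} is proved. \qed

\section{Systems with one higher symmetry}\label{s4}

It remains to prove the ``only if'' part of Theorem \ref{T2}. From now on the parameters are generic, $X$ is of Painlev\'e type, and $X^*$ is a higher symmetry.

\subsection{Level curves}

On the curve $H=h$ we have
\[
\mu^2=\Delta(u)+4ha(u),\qquad \Delta=b^2-4eua=\sigma^2u^4+\Delta_3u^3+\dots
\]
By (G1), $a$ and $b$ are coprime. So the general level curve is a punctured elliptic curve, and $\bar X=d/d\tau$ for a flat coordinate $\tau$. Over each root $x_i$ of $a$ there is one puncture $\pi_i$, where $\mu=-b(x_i)$. At the other two punctures $\pi_\pm$,
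\[
u=\pm\frac1{\sigma\tau}+u^0+O(\tau),\qquad u^0=-\frac{\Delta_3}{4\sigma^2}.
\]

Take two or three points $p_i=(u_i,v_i)$. Let $h_i=H(p_i)$, $h_{ij}=h_i-h_j$ and $f_i=f(h_i)$. Let $\Bbbk$ be the field of rational functions of the $h_i$, and put $\OO_i=\Bbbk[u_i,v_i]/(H-h_i)$. Tensor products are taken over $\Bbbk$. In analytic arguments the $h_i$ take general numerical values. Denote by $\partial_i$ the action of $\bar X$ on $\OO_i$, and put
\[
\partial=\sum\partial_i,\qquad \partial^*=\sum f_i\partial_i .
\]

\begin{lemma}\label{free}
{\rm a)} The module $\OO_i/\Bbbk$ is torsion-free over $\Bbbk[\partial_i]$, and the kernel of $\partial$ on $\bigotimes\OO_i$ is $\Bbbk$.

{\rm b)} If $q$ has the form \eqref{q} and $\bar q\ne0$, then $\OO_i$ is torsion-free over $\Bbbk[\partial_i\pm\bar q(p_i)]$.
\end{lemma}

\begin{proof}
Part a) holds because differentiation raises the orders of poles.

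In b), torsion would give an eigenfunction of $d/d\tau\pm\bar q$ on almost every level curve. An eigenfunction is non-constant and has no zeros on the punctured curve. So some non-zero divisor supported at the punctures is principal for uncountably many $h$, and hence over $\C(h)$. We obtain a rational function of $u,v$ that is non-constant on the level curves and is a product of powers of factors of the polynomials $H-h$. This contradicts (G1).
\end{proof}

The following lemma makes the argument independent of $f$ and of the degree of $X^*$. It plays the role of the divisibility arguments in \cite{SaW}.

\begin{lemma}\label{kos}
Let $V_i$ be modules over $\Bbbk[\nabla_i]$, $i=1,2,3$, with $V_1,V_2$ torsion-free. Put $\nabla=\sum\nabla_i$ and $\nabla^*=\sum f_i\nabla_i+\const$, where $f_1\ne f_2$. Then $\nabla$ is injective on $V_1\otimes V_2\otimes V_3$. If $\nabla\omega^*=\nabla^*\omega$, then $\omega=\nabla\psi$ and $\omega^*=\nabla^*\psi$ for some $\psi$.
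\end{lemma}

\begin{proof}
We may assume that $V_1,V_2$ are finitely generated and hence free. The tensor product is then a sum of copies of $V_3[\nabla_1,\nabla_2]=V_3[\nabla,\nabla^*]$. Here $\nabla$ and $\nabla^*$ act as multiplications by independent variables, and both claims follow.
\end{proof}

For two points we use the lemma with $V_3=\Bbbk$ and $\nabla_3=0$.

\subsection{Triangular matrices}

Let $u,v$ be upper triangular of size $2$ or $3$, with diagonal entries $p_i$. Define a unipotent matrix $T$ and a nilpotent matrix $C$ by
\[
\hat H=va(u)v+\tfrac12\bigl(b(u)v+vb(u)\bigr)+eu=T^{-1}\mathrm{diag}(h_i)\,T,\qquad C=TcT^{-1}.
\]
The map $(u_{ij},v_{ij})\mapsto(\hat H_{ij},c_{ij})$ has determinant $h_{ij}$. So the entries $T_{ij},C_{ij}$, $i<j$, are polynomial coordinates over $\bigotimes\OO_i$. Write $XT=\Omega T$. Invariance under conjugation by triangular matrices gives
\[
\Omega_{ij}=\omega_{ij}C_{ij},\qquad XC_{ij}=\chi_{ij}C_{ij},
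\]
with the additional terms $\omega_{123}C_{12}C_{23}$ and $\chi_{123}C_{12}C_{23}$ for $(i,j)=(1,3)$. Here $\omega_{ij}=\omega(p_i,p_j)$ and $\chi_{ij}=\chi(p_i,p_j)$ for some $\omega,\chi\in\OO_1\otimes\OO_2$. We mark the corresponding objects for $X^*$ with a star. The equation $[X,X^*]=0$ implies
\begin{equation}\label{comm}
\partial\chi^*=\partial^*\chi,\qquad(\partial+\chi)\omega^*=(\partial^*+\chi^*)\omega,\qquad X\Omega^*-X^*\Omega=[\Omega,\Omega^*].
\end{equation}

For size $2$ put $s=u_1$, $t=u_2$ and
\[
Z=\frac{\mu_1+\mu_2}{2h_{12}(s-t)},\qquad k=\frac{K(s,t)}{(s-t)^2}.
\]
Considering separately the cases $c_{12}=0$ and $u_{12}=0$, we find
\begin{equation}\label{om}
T_{12}=\frac{u_{12}}{s-t}+Zc_{12},\qquad X\frac{u_{12}}{s-t}=k\,c_{12},\qquad\text{so that}\quad\omega=k+(\partial+\chi)Z .
\end{equation}

\begin{proposition}\label{red}
We have $X=D_q+\gamma\,\Xi$, where $q$ has the form \eqref{q} with $\deg Q<d$, and $\Xi u=0$, $\Xi v=c^2$. If $d<3$, then $\gamma=0$.
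\end{proposition}

\begin{proof}
Take $Q=(K-K_0)/(s-t)$, and choose $\epsilon$ so that $F=(X-D_q)v$ contains neither $uv$ nor $vu$. Then $F$ is quadratic in $v$, has degree less than $d$ in $u$, and $\bar F=0$. For $d\le1$ this means that $F=0$. For $d\ge2$, $F$ is a combination of $vc$, $cv$ and, if $d=3$, of $uvc$, $vcu$, $ucv$, $cuv$, $c^2$. Thus
\[
\chi=\bar q_2-\bar q_1+(s-t)(\varphi_1v_1+\varphi_2v_2),\qquad \deg\varphi_i(s,t)\le d-2,
\]
where $\bar q_i=\bar q(p_i)$. We have to show that $\varphi_1=\varphi_2=0$.

Let $V_i=\OO_i/\Bbbk$. By \eqref{comm} and Lemma \ref{kos}, the image of $\chi$ in $V_1\otimes V_2$ belongs to $\partial(V_1\otimes V_2)$. So it vanishes in the tensor product over the field $\Bbbk(\partial_1)$, where $\partial_2=-\partial_1$. This image is a combination of $v\otimes u$, $uv\otimes u$, $v\otimes u^2$ and the reversed tensors. All its coefficients vanish only if $\varphi_1=\varphi_2=0$. It remains to check that $u,u^2,v,uv$ (only $u,v$ if $d=2$) are independent over $\Bbbk[\partial_i]$ in $V_i$.

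The functions $u,u^2$ have poles only at $\pi_\pm$. Their leading coefficients at these two points are opposite for $u$ and equal for $u^2$, so they are independent. The other functions are regular at $\pi_\pm$, and $v$ has a pole over $u=0$. For $d=3$ the function $uv$ is regular over $u=0$ and has a pole over $u=1$. This proves independence.
\end{proof}

In particular, $\chi=\bar q_2-\bar q_1$. By \eqref{comm} and Lemma \ref{free}, $\chi^*=f_2\bar q_2-f_1\bar q_1+\const$.

\subsection{The case $\bar q=0$}

If $d<3$, then $q=\gamma_0c$, which is Case 0. Let $d=3$, so that
\[
q=\alpha uc+\beta cu+\gamma_0c .
\]
We show that $\alpha=\beta=\gamma=0$. Put $U=\frac12\sigma^2u^2+(\frac14\Delta_3+a_3h)u$. Differentiating $Z$ with the help of $\mu^2=\Delta+4ha$ and \eqref{KB}, we get
\[
\partial Z=\frac{U_1-U_2}{h_{12}}-\frac{K_0}{(s-t)^2}.
\]
Together with \eqref{om} and $XC=[\Omega-TqT^{-1},C]+\gamma[TuT^{-1},C^2]$, this gives
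\begin{align*}
\omega_{ij}&=\frac{U_i-U_j}{h_{ij}}+\alpha u_i+\beta u_j+\gamma_0,\\
\chi_{123}&=\frac{U_1-U_2}{h_{12}}-\frac{U_2-U_3}{h_{23}}+\gamma(u_1-u_3).
\end{align*}

The elliptic differentials $d\tau$, $u\,d\tau$, $U d\tau$ are independent modulo exact ones. Choose linear functionals $e_1,e_u,e_U$ on each $\OO_i$ that vanish on derivatives and are dual to $1,u,U$. Applying $e_U\otimes e_1$ to the second equation in \eqref{comm}, we see that the constant $\chi^*$ is zero.

Each of the functions $y=\omega_{ij},\chi_{123}$ therefore satisfies $\partial y^*=\partial^*y$. It is a sum $\sum y^{(i)}(p_i)$, so $y^*=\sum f_iy^{(i)}+\const$. The $(1,3)$ entry of the third equation in \eqref{comm} gives
\[
\partial\omega^*_{123}-\partial^*\omega_{123}+\chi_{123}\omega^*_{13}-\chi^*_{123}\omega_{13}=\omega_{12}\omega^*_{23}-\omega^*_{12}\omega_{23}.
\]
The functionals $e_u\otimes e_u\otimes e_1$ and $e_1\otimes e_u\otimes e_u$ yield $(f_2-f_1)\alpha^2=0$ and $(f_3-f_2)\beta^2=0$. Then $e_u\otimes e_1\otimes e_U$ yields $(f_3-f_1)\gamma/h_{13}=0$. So $X$ belongs to Case 0.

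\subsection{Residue conditions}

From now on $\bar q\ne0$. Put $\nabla=\partial-\bar q_1+\bar q_2$. By \eqref{comm} and Lemmas \ref{free} and \ref{kos}, we have $\omega=\nabla\psi$ and $\omega^*=(\partial^*+\chi^*)\psi$ with $\psi\in\OO_1\otimes\OO_2$. So \eqref{om} becomes
\begin{equation}\label{Psi}
k=\nabla\Psi,\qquad\Psi=\psi-Z .
\end{equation}

The rational function $\Psi$ has a pole along $h_1=h_2$. Indeed, the restriction of $h_{12}Z$ to this hypersurface is singular at $p_1=p_2$, and so it cannot be cancelled by $\psi$. The leading coefficient $\Psi_0\ne0$ of this pole satisfies $\nabla\Psi_0=0$. On a general line $\tau_2-\tau_1=\const$ it is a meromorphic function with logarithmic derivative $\bar q_1-\bar q_2$. Hence $\bar q\,d\tau$ has at most simple poles, with integer residues. The function $g=\exp\int\bar q\,d\tau$ is thus meromorphic in $\tau$, and
\begin{equation}\label{Psi0}
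g_2g_1^{-1}\Psi_0\ \text{ is a non-zero function of }\tau_2-\tau_1 .
\end{equation}

Let $m_i,m_\pm$ be the residues at $\pi_i,\pi_\pm$. Put $m=\sum m_i$ and $n=m_+-m_-$, and choose the sign of $\sigma$ so that $n\ge0$. Since $v=(\mu-b)/(2a)$, we obtain
\begin{equation}\label{mn}
\frac{Q(u,u)}{a(u)}=\sum\frac{m_i}{u-x_i},\qquad m_\pm=\frac{-m\pm n}2,\qquad \epsilon=\frac{mb_2+n\sigma}2 .
\end{equation}
On the diagonal $s=t$ we also have $K=2a$, $K_s=a'+Q$ and $K_t=a'-Q$.

By \eqref{Psi}, the function $g_2g_1^{-1}k$ has no residues on the general lines $\tau_2-\tau_1=\const$. Let $p_1$ be near a puncture $\pi$ with residue $m_\pi$, and expand
\[
\tau_1^{m_\pi}g_1^{-1}k=\sum_{i\ge j}\kappa_i(t)\,\tau_1^i,\qquad\kappa_j\ne0 .
\]
The functions $\kappa_i$ are rational and do not depend on $h_2$. By Taylor's formula, the absence of a residue means that
\begin{equation}\label{R}
\sum_{r\ge0}\frac1{r!}(\partial_2+\bar q_2)^r\kappa_{m_\pi-1-r}(u_2)=0
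\end{equation}
identically in $u_2,v_2$.

We also need a limiting form of this condition. Take both points near $\pi_+$, put $\tau_1=\varepsilon x$ and $\tau_2=\varepsilon(1+x)$, and let $\varepsilon\to0$. If $K^{(d)}$ is the part of $K$ of degree $d$, we get
\begin{equation}\label{S}
\res_{x=0}\ x^{2-d-m_+}(1+x)^{2-d+m_+}K^{(d)}(1+x,x)=0 .
\end{equation}
All these conditions hold for the transposed system as well.

\subsection{Systems of $\PP_2$ and $\PP_4$ types}

For $\PP_2$ we have $K=1$, and \eqref{S} gives $m_+\le2$. The values $m_+=1,2$ correspond to Cases 2 and 3.

For $\PP_4$ we have $K=(1+m)s+(1-m)t$, and we may assume that $m\ge0$. The polynomial $K(1+x,x)=1+m+2x$ has positive coefficients, so \eqref{S} gives $m_+\le1$. If $m\ge2$, take the same limit with $p_1$ near $\pi_1$ and $p_2$ near $\pi_-$. Then $k\sim(1-m)/t$, and we obtain
\[
\res_{x=0}\ x^{-m}(1+x)^{m_-+1}=0 .
\]
This forces $m_-\ge-1$, that is, $m+n\le2$. The pairs $(m,n)$ that remain are $(0,2)$, $(1,1)$, $(2,0)$ and $(1,3)$. The first three give Cases 2, 1 and 7. The last gives Case 3 or 4, according to the sign of $\sigma$.

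\subsection{Systems of $\PP_3'$, $\PP_5$ and $\PP_6$ types}\label{s46}

Now $d\ge2$ and $a$ is monic. Put $\Gamma(t)=\prod(t-x_i)^{m_i/2}$.

\begin{lemma}\label{top}
At every puncture, either $j\ge m_\pi$, or $j\le m_\pi-2$ and $\Gamma\kappa_j$ is constant.
\end{lemma}

\begin{proof}
Let $y=v_2\sqrt{a(t)}$. Modulo terms of lower degree in $v_2$,
\[
(\partial_2+\bar q_2)(y^r\kappa)=2y^{r+1}\Gamma^{-1}\sqrt a\,(\Gamma\kappa)' .
\]
If $r=m_\pi-1-j\ge0$, the highest power of $v_2$ in \eqref{R} gives $(\sqrt a\,d/dt)^r(\Gamma\kappa_j)=0$. So $r\ge1$, and the algebraic function $\Gamma\kappa_j$ is a polynomial in the transcendental function $\int dt/\sqrt a$. Hence it is constant.
\end{proof}

We apply the lemma to each kind of puncture. At $\pi_i$ the number $j$ is the multiplicity of the factor $s-x_i$ in $K$.

\emph{A simple root with $m_i>0$.} If $m_i=1$, then $s-x_i$ divides $K$. If $m_i\ge2$, then $K_t(x_i,x_i)=(1-m_i)a'(x_i)\ne0$. So $j=0$ and $\kappa_0$ has a simple pole at $x_i$. It follows that
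\begin{equation}\label{exc}
m_i=2,\qquad K(x_i,t)=\const\cdot(t-x_i)\prod_{l\ne i}(t-x_l)^{-m_l/2}\ne0 .
\end{equation}
In particular, all other $m_l$ are even and non-positive.

\emph{A double root with $m_i>0$.} The Taylor expansion of $K$ at $(x_i,x_i)$ begins with a non-zero multiple of
\[
(s-x_i)\bigl(m_i(s-x_i)+(2-m_i)(t-x_i)\bigr).
\]
If $j=0$, or if $j=1$ and $m_i\ge3$, then $\Gamma\kappa_j$ vanishes at $x_i$, which is impossible. For $m_i\ge3$ the expansion gives $j\le1$. Hence $m_i\le2$, and $(s-x_i)^{m_i}$ divides $K$.

\emph{The puncture $\pi_+$.} Here $j=2-\deg_sK$. Either $\deg_sK\le2-m_+$, or the leading coefficient of $K$ in $s$ is proportional to $\Gamma(t)^{-1}$.

The transposed statements apply to $m_i<0$ and to $\pi_-$. There are three possibilities.

\medskip\noindent\textbf{I. Not all $m_i$ vanish, and $|m_i|\le1$ at the simple roots.} Then
\[
K=K_1\prod_{m_i>0}(s-x_i)^{m_i}\prod_{m_i<0}(t-x_i)^{-m_i}
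\]
with a polynomial $K_1$. The leading coefficient in $s$ cannot be proportional to $\Gamma^{-1}$, so $\deg_sK\le2-m_+$. Likewise $\deg_tK\le2+m_-$. Put $w=\sum|m_i|$. By \eqref{mn}, the degree of $K_1$ in each variable is at most $2-(w+n)/2\le1$, and $(K_1)_s=(K_1)_t$ on the diagonal. So $K_1$ is symmetric and is determined by $K(u,u)=2a(u)$.

Comparing degrees on the diagonal, we get $n\le4-d$. Moreover, $w\le d$ and $w\equiv n\pmod2$. Thus $(w,n)=(1,1)$ gives Case 1, and $(2,0)$ gives Case 5 or 6. The only other pairs are $(3,1)$ for $d=3$ and $(2,2)$ for $d=2$. They give Case 3 or 4.

\medskip\noindent\textbf{II. A simple root has $|m_i|=2$.} Then $d=3$, and we may assume that $m_1=2$. Since $\Gamma\kappa_0$ is constant, \eqref{R} at $\pi_1$ gives
\begin{equation}\label{two}
\epsilon t-\frac{Q(t,t)b(t)}{2a(t)}-b(x_1)\Bigl(\frac{K_s(x_1,t)}{K(x_1,t)}+\frac2{t-x_1}\Bigr)=\const .
\end{equation}

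Suppose that $m_2=-2$. If $x_2$ is a double root, then $(t-x_2)^2$ divides $K$, contrary to \eqref{exc}. If it is simple, \eqref{exc} and its transpose show that $m_3=0$, and that $K(x_1,t)$ and $K(s,x_2)$ are quadratic with the roots $x_1,x_2$. Hence $K_t(x_1,x_2)=a'(x_1)$ and $K_s(x_1,x_2)=a'(x_2)$. The residue of \eqref{two} at $x_2$ gives $\theta_1=\theta_2$, contrary to (G2).

So all other $m_l$ vanish, and $K(x_1,t)=-a'(x_1)(t-x_1)$. In particular, $K_{03}=0$. The term of \eqref{two} that grows at infinity gives
\[
n\sigma/2+\theta_1K_{12}=0 .
\]
If $n=0$, then $K_{12}=0$, so $K$ is linear in $t$, and we get Case 7. If $n\ge2$, then $m_+\ge0$ and $\deg_sK\le2-m_+$, whence $K_{30}=0$. The relations on the diagonal now give $K_{21}=3$ and $K_{12}=-1$. Therefore $m_+=0$, $n=2$ and $\sigma=\theta_1$, contrary to (G2).

\medskip\noindent\textbf{III. All $m_i$ vanish.} Put $N=m_+\ge1$. Then $q=N\sigma u+\alpha uc+\beta cu+\gamma_0c$, with $\alpha=\beta=0$ if $d=2$. Since $s-t$ is a multiple of $\nabla1$, condition \eqref{R} and Lemma \ref{top} also apply to
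\[
k-\alpha(s-t)=(a_3+\alpha+\beta)t+\gamma_0+\frac{a'(t)}{s-t}+\frac{2a(t)}{(s-t)^2}.
\]
At $\pi_+$ the lemma gives $\alpha+\beta=-a_3$, and also $\gamma_0=0$ if $N=1$.

Suppose that $N\ge2$. Up to a common factor, $\kappa_0=\gamma_0$ and $\kappa_1=\sigma a'(t)-N\sigma u^0\gamma_0$. As in the proof of Lemma \ref{top}, the terms of degree $N-2$ in $v_2$ in \eqref{R} show that
\[
\kappa_1+\frac{N\sigma\gamma_0}{N-1}\,t
\]
is constant, and is zero if $N=2$. Hence $d=2$ and $N\gamma_0=-2(N-1)$. Condition \eqref{S} reads $2\binom{N+1}3+N\gamma_0=0$, so $N=2$. Then $u^0=0$, that is, $b_1b_2=2e$, contrary to (G2).

Thus $N=1$. For $d=2$ this is Case 2. For $d=3$ we are left with
\begin{equation}\label{fam}
q=\sigma u+\alpha uc+\beta cu,\qquad\alpha+\beta=-1,
\end{equation}
which belongs to Case 2 if $\alpha\beta=0$.

\subsection{The remaining constants}

Let $d=3$. It remains to prove that $\gamma=0$, and that $\alpha\beta=0$ in \eqref{fam}. We use matrices of size $3$ and now write $\nabla=\partial-\bar q_1+\bar q_3$. Call
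\[
\tilde T=\Bigl(\mathbf I-\sum_{i<j}\psi_{ij}C_{ij}E_{ij}-\psi_{123}C_{12}C_{23}E_{13}\Bigr)T,
\]
where $\psi_{ij}\in\OO_i\otimes\OO_j$ and $\psi_{123}\in\bigotimes\OO_i$, an \emph{invariant frame} if $X\tilde T=0$.

A system with $\bar q\ne0$ and a higher symmetry has such a frame. Indeed, take $\psi_{ij}=\psi(p_i,p_j)$. After this correction of $T$, both $\Omega$ and $\Omega^*$ are multiples of $C_{12}C_{23}E_{13}$. By \eqref{comm} their coefficients satisfy the equation of Lemma \ref{kos}, with $\OO_1$ and $\OO_3$ as the torsion-free modules. The lemma provides $\psi_{123}$.

We compare $X$ with a system $D_{q^0}$ that also has an invariant frame $\tilde T^0$. If $D_q$ is in the list, take $q^0=q$; the frame exists by Theorem \ref{T1}. In the case \eqref{fam} take
\[
q^0=\exp(\beta c/\sigma)\,(\sigma u-uc)\exp(-\beta c/\sigma).
\]
Since $Dc=0$, an invariant frame for $q^0$ is obtained from one for $\sigma u-uc$ (Case 2) by right multiplication by $\exp(-\beta c/\sigma)$. In both situations $q-q^0=\vartheta\,C_{12}C_{23}E_{13}$, where $\vartheta=0$ in the first and
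\[
\vartheta=\frac\beta\sigma(u_2-u_1)-\frac{\beta^2}{2\sigma}(u_1-2u_2+u_3)
\]
in the second.

The systems $X$ and $D_{q^0}$ coincide on triangular matrices of size $2$. By the injectivity in Lemma \ref{kos}, their frames differ only in $\psi_{123}$. The field $X-D_{q^0}$ moves only $u_{13}$ and $v_{13}$. It acts by
\[
u_{13}\mapsto(u_1-u_3)\,\vartheta\,C_{12}C_{23},\qquad c_{13}\mapsto\gamma(u_1-u_3)\,C_{12}C_{23}.
\]
By \eqref{om}, $\tilde T^0_{13}=u_{13}/(u_1-u_3)-\Psi(p_1,p_3)c_{13}$ up to terms free of $u_{13},v_{13}$. The equation $X\tilde T=0$ therefore shows that
\[
\Theta=\vartheta-\gamma(u_1-u_3)\Psi(p_1,p_3)
\]
lies in the image of $\nabla$. So $g_3g_1^{-1}\Theta$ has no residue at $p_1=\pi_+$ along the general trajectories of $\partial$.

Multiply this residue by the power of $h_{13}$ that removes the pole of $\Psi$, and let $h_1\to h_3$. By \eqref{Psi0}, the limit is a non-zero multiple of $\gamma\res u_1=\gamma/\sigma$. Hence $\gamma=0$.

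In the case \eqref{fam} we now have $\Theta\equiv-\alpha\beta\sigma^{-1}(u_2-u_3)$ modulo $\nabla1=\sigma(u_3-u_1)$. The function $g_1$ has a simple zero at $\pi_+$, so the residue vanishes only if $\alpha\beta=0$. Theorem \ref{T2} is proved. \qed

\section{Conclusion}

The polynomial $\PP_2-\PP_6$ systems selected in \cite{BS4} by a finite test have the full hierarchies required by the definition of integrability adopted there. For generic parameters, the existence of such a hierarchy, the existence of one higher symmetry, and membership in the list are equivalent.

Theorem \ref{T2} makes no claim for parameters that violate (G1) or (G2), or for systems of higher degree than the ansatz of Section \ref{s2}. We have not considered the Laurent systems of $\PP_3'(D_7)$ type or systems with non-abelian coefficients.

\end{document}
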